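\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\br}{\mathbf R}
\newcommand{\bc}{\mathbf C}
\newcommand{\op}{\operatorname{Op}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\id}{\operatorname{Id}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\wf}{\operatorname{WF}}
\newcommand{\mn}[1]{\Vert#1\Vert}
\newcommand{\w}[1]{\langle #1\rangle}
\newcommand{\cg}{\mathcal G}

\begin{document}

\title[Solvability for constant multiplicity]{The Nirenberg--Treves condition for characteristics of constant multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper concerns the local solvability of operators with multiple characteristics when nothing is assumed about the lower order terms. Let $P$ be an $N\times N$ classical analytic pseudo-differential operator of order $m$ in an open set $X\subseteq\br^n$, $n\ge2$, for example a differential operator with analytic coefficients. Let $p$ be its principal symbol. We say that the characteristics have \emph{constant multiplicity at most $k$} at $x_0$ if, near every real point $(x_0,\xi_0)$, $\xi_0\ne0$, where $\det p=0$, one can write
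\begin{equation}\label{mult}
p\,\tilde p=q^k\id,\qquad q(x_0,\xi_0)=0,\quad\partial_\xi q(x_0,\xi_0)\ne0 .
\end{equation}
Here $\tilde p$ is an analytic matrix, and the \emph{reduced symbol} $q$ is analytic, homogeneous and complex valued. It is unique up to a non-vanishing factor. For scalar operators, \eqref{mult} means that $p=eq^d$ with $e\ne0$ and $d\le k$. For systems it holds if $\det p=eq^d$ with $d\le k$, whatever the Jordan structure of $p$.

We say that \emph{condition $(\Psi)$ holds near $x_0$} if every characteristic point over $x_0$ has a neighborhood in which
\begin{equation}\label{psi}
\begin{gathered}
\text{$\im q$ has no change of sign from $-$ to $+$}\\
\text{on the oriented bicharacteristics of $\re q$.}
\end{gathered}
\end{equation}
Here $q$ is normalized so that $d\re q\ne0$. The choice of normalization is immaterial by \cite[Lemma~26.4.10]{ho}. For differential operators this is condition $(P)$, which excludes all changes of sign.

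Let $G^s$, $s>1$, be the Gevrey class defined by the local bounds $|\partial^\alpha f|\le C^{|\alpha|+1}\alpha!^s$, and let $G_0^s=G^s\cap C_0^\infty$. We call $P$ \emph{$G^s$ solvable} at $x_0$ if there is a neighborhood $Y$ of $x_0$ such that
\begin{equation}\label{eq}
Pu=f\quad\text{in }Y
\end{equation}
has a solution $u\in G_0^s(X)$ for every $f\in G^s(X)$. We call $P$ \emph{weakly $G^s$ solvable} at $x_0$ if, for every $f\in G_0^s(X)$, equation \eqref{eq} is solved by a compactly supported ultradistribution of class $G^s$ in some neighborhood $Y$, which may depend on $f$.

For scalar operators with $k=1$, Nirenberg and Treves \cite{nt} conjectured that $(\Psi)$ characterizes solvability in distributions. The necessity is due to Moyer and H\"ormander, see \cite[Section~26.4]{ho}. The sufficiency was proved by Beals and Fefferman \cite{bf} for differential operators and by Dencker \cite{de} in general, and Lerner \cite{le} reduced the loss of derivatives to $3/2$. The corresponding result for microfunctions is due to Tr\'epreau \cite{tr}.

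When $k\ge2$, condition $(\Psi)$ is still an obstruction. This was shown by Cardoso and Treves \cite{ct} for double characteristics, and by Corli \cite{co} for differential operators in Gevrey classes. It is no longer sufficient in $C^\infty$, since lower order terms can destroy solvability \cite{go}. They can also do so in Gevrey classes of large index \cite{co,ma}. Dencker \cite{de2} obtained sufficiency in $C^\infty$ under a Levi condition, namely for $Q^k+\sum_{j<k}A_jQ^j$ with $Q$ of principal type and $A_j$ of order zero.

For the hyperbolic Cauchy problem, no Levi condition is needed in $G^s$ when $s<k/(k-1)$, see \cite{br}. One therefore asks whether solvability in that range is governed by $(\Psi)$ alone. To our knowledge the answer has been known only for special principal symbols. These include real $q$ (Rodino and Zanghirati \cite{rz}), reduced symbols of Mizohata type (Cattabriga, Rodino and Zanghirati \cite{crz}, Gramchev \cite{gr}), and certain systems with sign conditions on the characteristic roots (Spagnolo \cite{sp}). Accounts of the subject are given in \cite{mr,ro}. We shall answer the question for all analytic operators satisfying \eqref{mult}.

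\begin{thm}\label{main}
Assume that $P$ has characteristics of constant multiplicity at most $k\ge2$ at $x_0$.
\begin{enumerate}
\item If $(\Psi)$ holds near $x_0$, then $P$ is $G^s$ solvable at $x_0$ for $1<s<k/(k-1)$. The same is true for $s=k/(k-1)$ if $Y$ is allowed to depend on $f$.
\item If $P$ is scalar and weakly $G^s$ solvable at $x_0$ for some $s>1$, then $(\Psi)$ holds near $x_0$.
\end{enumerate}
\end{thm}

Thus, for scalar operators and $1<s<k/(k-1)$, both notions of solvability are equivalent to $(\Psi)$, for any lower order terms. The range in (1) is exact, endpoint included: Proposition~\ref{sharp} gives an operator satisfying $(\Psi)$ which is not even weakly solvable for any $s>k/(k-1)$. The main new statement is (1), and (2) extends Corli's condition to pseudo-differential operators. Our proof uses the analyticity, and we make no claim for Gevrey coefficients or for variable multiplicity.

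The proof of (1) rests on the estimate for scalar operators of principal type that Dencker obtained with his pseudo-sign multiplier. That estimate cannot be perturbed by our lower order terms. Nor can the operator be conjugated with an exponential weight, since this may destroy $(\Psi)$. We shall instead transport a Gaussian regularization of a phase space cut-off along the complex Hamilton field of $q$, with the lower order terms included in the transport equation. This gives one operator which both localizes with an exponential gain and intertwines $P^*$ with a scalar operator of principal type. It need not be inverted, because its initial value can be prescribed at any time. The removal of lower order terms by operators of infinite order goes back to Sato, Kawai and Kashiwara \cite{skk}, and was used in Gevrey classes in \cite{rz}. Gaussians that are constant along complex characteristics were used by Baouendi and Treves \cite{bt}.

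Section~\ref{red} reduces (1) to the microlocal estimate of Proposition~\ref{micro}. The symbol classes are introduced in Section~\ref{sym}, the normal form is derived in Section~\ref{nor}, and the transport equation is solved in Section~\ref{tra}. Proposition~\ref{micro} is proved in Section~\ref{est}. Section~\ref{nec} contains the proof of (2) and the example.

\section{Reduction to the microlocal estimate}\label{red}

We put $x_0=0$ and $B_T=\{|x|<T\}$. Fix $1<s\le k/(k-1)$, and choose $\sigma>1$ with $2\sigma-1<s$. All cut-off functions will be in $G^\sigma$, with values in $[0,1]$. We write $\mn u$ for the $L^2$ norm and $\mn u_{(j)}$ for the Sobolev norms. Let $H_\kappa$, $\kappa\in\br$, be the Hilbert space with norm
\[
\mn u_\kappa=\mn{e^{\kappa|D|^{1/s}}u}.
\]
Then $H_\kappa\subset G^s$ for $\kappa>0$, and every element of $G_0^s$ lies in some $H_\kappa$ with $\kappa>0$. The elements of $G_0^\sigma$ lie in every $H_\kappa$.

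The adjoint $P^*$ is also a classical analytic operator, see \cite{bk} and \cite[Chapter~V]{tv}. This means that on any $X'\Subset X$ we have $P^*=\ell(x,D)+S$, where $S$ has an analytic kernel and
\[
\ell(x,\xi)=\sum_{0\le j<|\xi|/C_0-1}\ell_j(x,\xi),\qquad|\ell_j|\le C^{j+1}j!\,|\xi|^{m-j}.
\]
The $\ell_j$ are homogeneous of degree $m-j$ and holomorphic in a fixed complex conic neighborhood, where the bounds hold, and $C_0$ is large. Given a cut-off $\varphi\in G_0^\sigma(X')$ equal to $1$ near $0$, we put
\[
L=\varphi\,\ell(x,D)+\varphi S\varphi .
\]
Then $Lv=\varphi P^*v$ when $v$ is supported near $0$.

\begin{prop}\label{apriori}
Assume that \eqref{mult} and $(\Psi)$ hold, and let $\kappa_0>0$ and $0<\varepsilon\le1$. Then there exists $T>0$ such that, for $|\kappa|\le\kappa_0$,
\begin{equation}\label{apr}
\mn v_{\kappa-\varepsilon\kappa_0}\le C\mn{Lv}_\kappa,\qquad v\in G_0^\sigma(B_T).
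\end{equation}
If $s<k/(k-1)$, then $T$ can be chosen independent of $\kappa_0$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{main} (1)]
After multiplying $f$ by a fixed cut-off we have $f\in H_{\kappa_0}$ for some $\kappa_0>0$. Take $\varepsilon=1/2$ and $\kappa=-\kappa_0/2$ in \eqref{apr}. We obtain $|(f,v)|\le C\mn{\varphi P^*v}_{-\kappa_0/2}$ for $v\in G_0^\sigma(B_T)$. The Hahn--Banach theorem gives $u_1\in H_{\kappa_0/2}$ with $(f,v)=(u_1,\varphi P^*v)$. Thus $u=\varphi u_1\in G_0^s(X)$ solves $Pu=f$ in $B_T$.
\end{proof}

We shall prove \eqref{apr} one frequency at a time. Let $\lambda$ be a large parameter, and put
\[
h=1/\lambda,\qquad\mu=\lambda^{1/s},\qquad\nu=\lambda^{1-1/k}\le\mu .
\]
A quantity is called \emph{negligible} if it is $O(e^{-M\mu})$ for every $M$. For operators this refers to the norm on $L^2$, unless other spaces are named. We denote the characteristic function of a set $\Sigma$ by $1_\Sigma$.

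\begin{prop}\label{micro}
Assume that \eqref{mult} and $(\Psi)$ hold. Let $|\xi_0|=1$, $\eta>0$ and $\Sigma=\{|\xi-\xi_0|\le\eta\}$. There exist $c_0>0$ and a neighborhood $\omega$ of $\xi_0$ with the following property. For every $\delta>0$ there is a $T>0$ such that, for every $A>0$ and all sufficiently large $\lambda$,
\begin{equation}\label{mic}
\mn{1_\omega(hD)u}\le e^{\delta(A\mu+\nu)}\bigl(\mn{1_\Sigma(hD)Lu}+e^{-c_0A\mu}\mn u\bigr)
\end{equation}
when $u\in L^2$ has support in $B_T$.
\end{prop}

It is essential that $c_0$ does not depend on $\delta$, and that $T$ does not depend on $A$. The next proof uses the elementary Lemmas~\ref{comp} and~\ref{fourier} below.

\begin{proof}[Proof of Proposition~\ref{apriori}]
Put $\eta=\varepsilon/12$ and $\Sigma_\eta=\{||\xi|-1|\le\eta\}$. Finitely many of the sets $\omega$ cover $\Sigma_{\eta'}$ for some $0<\eta'\le\eta$, and we take the smallest of their constants $c_0$. Let $A=11\kappa_0/c_0$ and $\delta=\varepsilon c_0/88$. If $s=k/(k-1)$, we decrease $\delta$ so that also $\delta\le\varepsilon\kappa_0/8$. In either case $\delta(A\mu+\nu)\le\varepsilon\kappa_0\mu/4$ for large $\lambda$. Choose $T$ so that \eqref{mic} holds for all the sets $\omega$ in the covering. When $s<k/(k-1)$, this choice does not depend on $\kappa_0$.

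Let $\zeta_1,\zeta\in G_0^\sigma(B_T)$, with $\zeta_1=1$ on $B_{T/2}$ and $\zeta=1$ near $\supp\zeta_1$. Let $\theta\in G_0^\sigma(B_3)$ be equal to $1$ on $B_2$. Given $u=\zeta_1u\in H_{-3\kappa_0}$, put $u_\lambda=\zeta\theta(hD)u$. Then $\mn{u_\lambda}\le e^{9\kappa_0\mu}\mn u_{-3\kappa_0}$ and
\[
u-u_\lambda=(1-\theta(hD))u+(1-\zeta)\theta(hD)\zeta_1u .
\]
The last operator is negligible from $H_{-3\kappa_0}$ to $L^2$. In fact, Lemma~\ref{comp} applies to the frequencies of $u$ below $4\lambda$, and Lemma~\ref{fourier} to the others. Applying \eqref{mic} to $u_\lambda$, and using Lemma~\ref{fourier} for $L$, we obtain
\[
\mn{1_{\Sigma_{\eta'}}(hD)u}\le Ce^{\varepsilon\kappa_0\mu/4}\bigl(\mn{1_{\Sigma_\eta}(hD)Lu}+e^{-2\kappa_0\mu}\mn u_{-3\kappa_0}\bigr).
\]
Since $||\xi|^{1/s}-\mu|\le\eta\mu$ when $h\xi\in\Sigma_\eta$, it follows for $|\kappa|\le\kappa_0$ that
\[
\mn{1_{\Sigma_{\eta'}}(hD)u}_{\kappa-\varepsilon\kappa_0}\le Ce^{-\varepsilon\kappa_0\mu/2}\bigl(\mn{Lu}_\kappa+\mn u_{-3\kappa_0}\bigr).
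\]
Summation over a geometric sequence of $\lambda$ with ratio $1+\eta'$ gives
\begin{equation}\label{weak}
\mn u_{\kappa-\varepsilon\kappa_0}\le C\bigl(\mn{Lu}_\kappa+\mn u_{-3\kappa_0}\bigr),\qquad u=\zeta_1u\in H_{-3\kappa_0}.
\end{equation}

It remains to remove the last term. Let $\mathcal K(T)$ be the space of $u\in L^2$ with compact support in $B_T$ and $Lu=0$. By \eqref{weak} with $\kappa=\kappa_0=\varepsilon=1$ and the compactness in Lemma~\ref{fourier}, this space is finite dimensional for small $T$. The spaces $\mathcal K(T)$ decrease to $\{0\}$ as $T\to0$, so $\mathcal K(T_0)=\{0\}$ for some $T_0>0$. We may assume $T\le T_0$ above.

Suppose that $v_j\in G_0^\sigma(B_{T/2})$, $\mn{v_j}_{\kappa-\varepsilon\kappa_0}=1$ and $\mn{Lv_j}_\kappa\to0$. A subsequence converges in $H_{-3\kappa_0}$ to some $u=\zeta_1u$ with $Lu=0$, and $u\ne0$ by \eqref{weak}. Taking $\kappa=\kappa_0$ in \eqref{weak} we find $u\in L^2$. Hence $u\in\mathcal K(T_0)$, which is a contradiction. This proves \eqref{apr} in $B_{T/2}$.
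\end{proof}

\section{The Symbol Classes}\label{sym}

Choose $\gamma$ with $1/s<\gamma<1/(2\sigma-1)$, and let $J$ be the integer part of $\lambda^\gamma$. Then $hJ^{2\sigma-1}\to0$, while $e^{-cJ}$ and $e^{-c\lambda^{1/\sigma}}$ are negligible for any $c>0$.

Let $\cg$ be the class of $\lambda$ dependent, possibly matrix valued, symbols on $\br^{2n}$ such that
\[
|\partial^\alpha a|\le e^{C\mu}C^{|\alpha|}\alpha!^\sigma\qquad\forall\,\alpha,
\]
for some $C$ independent of $\lambda$. We put $\op(a)=a(x,hD)$ and
\[
a\,\sharp\,b=\sum_{|\alpha|<J}\frac{h^{|\alpha|}}{\alpha!}\,\partial_\xi^\alpha a\,D_x^\alpha b .
\]
The norm of $\op(a)$ is bounded by the supremum of finitely many derivatives of $a$. By interpolation, $\op(a)$ is therefore negligible if $a\in\cg$ and $\sup|a|$ is negligible. For the standard semiclassical calculus we refer to \cite{zw}.

\begin{lem}\label{comp}
If $a,b\in\cg$, then $a\,\sharp\,b\in\cg$ and $\op(a)\op(b)-\op(a\,\sharp\,b)$ is negligible. In particular, a finite product of operators in $\op\cg$ is negligible if the supports of the symbols have no point in common. If the derivatives of $a$ and $b$ at a point are bounded by $m_1C^{|\alpha|}\alpha!^\sigma$ and $m_2C^{|\alpha|}\alpha!^\sigma$, then $|\partial^\beta(a\,\sharp\,b)|\le m_1m_2C_1^{|\beta|+1}\beta!^\sigma$ at that point.
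\end{lem}

\begin{proof}
By Leibniz' rule, the derivative $\partial^\beta$ of the term with index $\alpha$ is bounded by $m_1m_2C_1^{|\beta|}\beta!^\sigma(C_1h|\alpha|^{2\sigma-1})^{|\alpha|}$. These bounds can be summed, since $hJ^{2\sigma-1}\to0$. The exact symbol of the product differs from $a\,\sharp\,b$ by
\[
\sum_{|\alpha|=J}\frac{Jh^J}{\alpha!}\int_0^1(1-\vartheta)^{J-1}(\partial_\xi^\alpha a)\,\#_{\vartheta h}\,(D_x^\alpha b)\,d\vartheta .
\]
Here $\#_{\vartheta h}$ is the exact composition with parameter $\vartheta h$, which is uniformly continuous on symbols with bounded derivatives. The remainder thus has norm at most $e^{C\mu}(ChJ^{2\sigma-1})^J$.
\end{proof}

We write $A\equiv B$ if $A-B$ is negligible. We say that $A\equiv B$ \emph{in} an open set $\Omega\subset\br^{2n}$ if $\op(\chi)(A-B)$ and $(A-B)\op(\chi)$ are negligible for all $\chi\in G_0^\sigma(\Omega)$. By Lemma~\ref{comp}, the latter relation between elements of $\op\cg$ is preserved under multiplication by $\op\cg$ on either side.

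A \emph{formal analytic symbol} near $z_0=(x_1,\xi_0)$, $\xi_0\ne0$, is a series $a=\sum h^ja_j$ with $a_j$ holomorphic and $|a_j|\le C^{j+1}j!$ in a fixed complex neighborhood of $z_0$. These symbols form an algebra under the formal composition $\circ$, and $a$ is invertible if $a_0$ is, see \cite{bk,sj}. We identify $\ell$ with $\sum h^j\ell_j$.

The partial sum $a^J=\sum_{j<J}h^ja_j$ is uniformly bounded. Choose a cut-off $\chi_0=\chi_0'(x)\chi_0''(\xi)$ with small support, equal to $1$ in a product neighborhood $\Omega$ of $z_0$, and put
\[
[a]=\op(\chi_0a^J).
\]
The difference between $a^J\sharp\,b^J$ and $(a\circ b)^J$ consists of terms of degree $j$ in $h$, $J\le j<3J$, which are $O((Chj)^j)$. Hence
\begin{equation}\label{hom}
[a][b]\equiv[a\circ b]\quad\text{in }\Omega .
\end{equation}
We always assume that $\varphi=1$ on the projection of $\Omega$.

\begin{lem}\label{fourier}
Let $B$ be either $L$ or the multiplication by a function in $G_0^\sigma$.
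\begin{enumerate}
\item $B$ is bounded from $H_\kappa$ to $H_{\kappa'}$ when $\kappa'<\kappa$, and compact in the case of multiplication.
\item Let $\Sigma$ be compact, and let $\theta\in C_0^\infty$ be equal to $1$ near $\Sigma$. Then $1_\Sigma(hD)B(1-\theta(hD))$ is negligible from any $H_\kappa$ to $L^2$, and $1_\Sigma(hD)B$ is $O(\lambda^{|m|})$ on $L^2$.
\item $h^mL\equiv[\ell]$ in $\Omega$.
\end{enumerate}
\end{lem}

\begin{proof}
On the Fourier side, $B$ has a kernel bounded by
\[
C\w{\xi_2}^{|m|}\exp(-c|\xi_1-\xi_2|^{1/\sigma}).
\]
Since $|\xi|^{1/s}$ is subadditive and $\sigma<s$, the weighted kernel in (1) is square integrable. In the first part of (2) we have $|\xi_1-\xi_2|\ge c(\lambda+|\xi_2|)$ on the support, so (2) follows from Schur's lemma.

To prove (3), let $\Sigma$ be the $\xi$ projection of $\supp\chi$, and take a cut-off $\theta$ equal to $1$ near $\Sigma$ and supported where $\chi_0''=1$. We may multiply $h^mL-[\ell]$ by $\theta(hD)$ on the right. For $\op(\chi)(h^mL-[\ell])$ this follows from (2) and Lemma~\ref{comp}, since $\op(\chi)=\op(\chi)1_\Sigma(hD)$. For the product in the other order, the same kernel estimate shows that $(1-\theta(hD))\op(\chi)$ is negligible from $L^2$ to $H_1$.

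Now $\varphi S\varphi\,\theta(hD)$ is negligible. The terms with $j\ge J$ in $h^m\varphi\,\ell(x,\xi/h)\theta(\xi)$ add up to a compactly supported symbol whose $x$ derivatives are $O(e^{-J})$, and this gives a negligible operator by Schur's lemma. What remains is $\op((\varphi-\chi_0')\theta\,\ell^J)$, and its symbol vanishes near $\supp\chi$.
\end{proof}

Let the $\xi$ projection of $\Omega$ be contained in the compact set $\Sigma$, and let $\chi\in G_0^\sigma(\Omega)$ be supported where $\ell_0$ is invertible. Then
\begin{equation}\label{ell}
\mn{\op(\chi)u}\le C\lambda^{|m|}\mn{1_\Sigma(hD)Lu}+O(e^{-M\mu})\mn u\qquad\forall\,M .
\end{equation}
In fact, by a partition of unity we may assume that $\chi$ has small support. If $\chi_1=1$ near this support, then $\op(\chi)\equiv\op(\chi)[\ell^{-1}]\op(\chi_1)h^mL$.

\section{The Normal Form}\label{nor}

Let $z_0=(x_1,\xi_0)$ be a characteristic point where \eqref{mult} holds, and translate so that $x_1=0$. After relabelling the coordinates we have $x=(t,x')$, $\xi=(\tau,\xi')$ and $\partial_\tau q(z_0)\ne0$. Euler's identity shows that $\xi_0'\ne0$. We write $w=(x',\xi')$ and $w_0=(0,\xi_0')$. Up to a non-vanishing factor, the reduced symbol $\bar q$ of $P^*$ is equal to
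\[
q_0=\tau-a(t,w),
\]
where $a$ is analytic and homogeneous of degree one. The next lemma is a matrix version of the preparation theorem in \cite{skk}.

\begin{lem}\label{prep}
There exist formal analytic $N\times N$ symbols $g$ and $b_0,\dots,b_{k-1}$ near $z_0$, with $b_j$ independent of $\tau$, such that
\begin{equation}\label{weier}
g\circ\ell=q_0^{\circ k}\id+h\sum_{j<k}b_j\circ q_0^{\circ j}.
\end{equation}
The leading term of $g$ is $q_0^k\ell_0^{-1}$.
\end{lem}

\begin{proof}
By \eqref{mult}, the matrix $e=q_0^k\ell_0^{-1}$ is holomorphic near $z_0$. For $0\le r\le1$, let $O_r$ be the polydisc about $z_0$ with radius $(1+r)r_1$ in $\tau$ and $(1+r)r_0$ in the other variables. We take $r_0\ll r_1\ll1$, so that $|a-\tau_0|<r_1/4$ in $O_1$. Consider the linear map
\[
(g',b')\longmapsto g'\circ(e\circ\ell)-\sum_{j<k}b_j'\circ q_0^{\circ j}=\sum_{i\ge0}h^i\mathcal D_i(g',b'),
\]
where the $b_j'$ are independent of $\tau$. We have $\mathcal D_0(g',b')=g'q_0^k-\sum b_j'q_0^j$. By Taylor's formula at $\tau=a$ and the maximum principle, $\mathcal D_0$ is an isomorphism on bounded holomorphic functions in $O_r$, uniformly in $r$.

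For $i\ge1$, $\mathcal D_i$ is a differential operator of order at most $i$, in which the coefficient of $\partial^\alpha$ is bounded by $C^{i+1}(i-|\alpha|)!$. By Cauchy's inequalities, its norm from $O_{r'}$ to $O_r$ is at most $(Ci/(r'-r))^i$.

Write $q_0^{\circ k}\id=\sum h^if_i$, and solve $\sum h^i\mathcal D_i(g',b')=\sum h^if_i$ by the Neumann series. The coefficient of $h^j$ is a sum of at most $2^j$ terms
\[
\pm\mathcal D_0^{-1}\mathcal D_{i_1}\mathcal D_0^{-1}\cdots\mathcal D_{i_d}\mathcal D_0^{-1}f_{i_0},\qquad i_0+\dots+i_d=j .
\]
If $r$ is decreased by $i/j$ at each factor $\mathcal D_i$, we find that every term is bounded by $C^{j+1}j^j$ in $O_0$. Thus $g'$ and $b'$ are formal analytic symbols. Their leading terms are $\id$ and $0$, so we may take $g=g'\circ e$ and $b_j=b_j'/h$.
\end{proof}

Put $Q=[q_0]$ and $W=Q^k+h\sum_{j<k}[b_j]Q^j$. Then
\begin{equation}\label{W}
W\equiv[g][\ell]\quad\text{in }\Omega
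\end{equation}
by \eqref{hom} and \eqref{weier}. Let $\Lambda=h^{1/k}=h\nu$, and let $Z$ be the column of bounded operators $\Lambda^{k-1-j}Q^j$, $0\le j<k$. Let $R(t,w)$ be the $k\times k$ block matrix with $-\id$ on the superdiagonal, with last row $(\Lambda^jb_j^J)_{j<k}$, and with zeros elsewhere. It is holomorphic and uniformly bounded, and we put $[R]=\op(\chi_0R)$. Since $h\Lambda^{1-k}=\Lambda$, we obtain
\begin{equation}\label{sys}
(Q+\Lambda[R])Z\equiv{}^t(0,\dots,0,W)\quad\text{in }\Omega .
\end{equation}
After division by $h$, this is a first order system with scalar principal symbol and a perturbation of size $\nu$.

\section{The Transport Equation}\label{tra}

We need approximate solutions of Cauchy problems of the form
\begin{equation}\label{trans}
\mathcal TE=\partial_tE-\sum_{1\le j<J}h^{j-1}K_jE-\nu\sum_{0\le j<J}h^jM_jE=0 .
\end{equation}
The unknown $E(t,w)$ is vector or matrix valued. The $K_j$ and $M_j$ are linear differential operators in $w$, with coefficients that may depend on $\lambda$ and are holomorphic for $|t|<r_0$ and $w$ in an open set $O\subset\bc^d$. Let $D(w,\delta)$ be the polydisc with center $w$ and radius $\delta$. We assume that there is a constant $A_0\ge1$ such that
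\begin{equation}\label{adm}
|K_jf(w)|+A_0^{-1}|M_jf(w)|\le(A_0j/\delta)^j\sup_{D(w,\delta)}|f|
\end{equation}
when $f$ is holomorphic in $D(w,\delta)\subset O$ and $\delta\le1$. Here $K_0=0$ and $0^0=1$. The following is an argument of Cauchy--Kovalevskaya type, in which we keep track of the local size of the data.

\begin{lem}\label{ck}
Let $0<\rho<\min(r_0,1)$ and $|t_0|<r_0/2$. Let $E_0$ be holomorphic in $O$, and put $S(w)=\sup_{D(w,\rho)}|E_0|$. For large $\lambda$ there exists a holomorphic $E$ with $E(t_0,\cdot)=E_0$ such that
\[
|E(t,w)|\le Ce^{\rho\nu}S(w),\qquad|\mathcal TE(t,w)|\le e^{\rho\nu-J/3}S(w)
\]
when $|t-t_0|\le\rho/(4eA_0)$ and $D(w,\rho)\subset O$. The constants are independent of $t_0$ and $E_0$.
\end{lem}

\begin{proof}
Put $N_j=h^{j-1}(K_j+\nu M_{j-1})$ for $1\le j\le J$, with $K_J=0$. Define
\[
E_i=\int_{t_0}^t\sum_{1\le j\le i}N_jE_{i-j}\,dt'\quad(1\le i<J),\qquad E=\sum_{0\le i<J}E_i .
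\]
Then $E_i$ is a sum of iterated integrals of $N_{j_1}\cdots N_{j_l}E_0$ with $j_1+\dots+j_l=i$. For each factor $N_j$ we use \eqref{adm} with $\delta=j\rho/i$. The factor then contributes at most $B\epsilon^{j-1}$, where
\[
B=A_0(i/\rho+\nu),\qquad\epsilon=A_0hi/\rho .
\]
For $i\le2J$ and large $\lambda$ we have $\epsilon\le1/(2e)$, so $\sum_{j\ge1}e^j\epsilon^{j-1}\le2e$. Consequently
\[
|E_i|\le e^{-i}\sum_l\frac{(2eB|t-t_0|)^l}{l!}\,S\le e^{(\rho\nu-i)/2}S,
\]
which gives the first estimate. The same computation, with the first factor not integrated, gives $|N_jE_{i-j}|\le2eB\,e^{(\rho\nu-i)/2}S$ for $i\le2J$. Finally, $-\mathcal TE$ is the sum of at most $J^2$ such terms with $J\le i<2J$, and $B\le C\lambda$.
\end{proof}

\section{The Microlocal Estimate}\label{est}

Let $z_0=(0,\xi_0)$ be a characteristic point near which \eqref{psi} holds, and keep the notation of Section~\ref{nor}. Let $Q_0$ be a properly supported classical scalar operator of order one whose full symbol is $q_0$ in a conic neighborhood of $z_0$. Then $Q_0^*$ is of principal type and satisfies $(\Psi)$ near $z_0$. We shall use the solvability theorem of \cite{de,le} in the microlocal form stated in \cite[Theorem~2.7]{de2}. It says that there is an operator $R_0$ with entries in $\Psi_{1,0}^{1/2}$ and $z_0\notin\wf(R_0)$ such that
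\begin{equation}\label{dencker}
\mn V\le C\bigl(\mn{Q_0V}_{(1/2)}+\mn{R_0V}+\mn V_{(-1)}\bigr),\qquad V\in C_0^\infty .
\end{equation}
This is the only place in the proof of Proposition~\ref{micro} where $(\Psi)$ is used. We shrink $\Omega$ so that it avoids $\wf(R_0)$ and lies in the cone where the symbol of $Q_0$ is $q_0$.

\begin{lem}\label{trace}
Let $F\in\cg$ be supported in a fixed compact subset of $\Omega$, and let $V=\op(F)U$ with $U\in L^2$. Then
\[
\sup_t\mn{V(t,\cdot)}_{L^2(\br^{n-1})}\le C\lambda^3\mn{QV}+O(e^{-M\mu})\mn U\qquad\forall\,M .
\]
\end{lem}

\begin{proof}
We have $V\in C_0^\infty$. Take $\chi\in G_0^\sigma(\Omega)$ equal to $1$ near the given compact set. By Lemma~\ref{comp}, the operators $(1-\op(\chi))\op(F)$ and $(1-\op(\chi))Q\op(F)$ are negligible. They are $O(e^{C\mu})$ from $L^2$ to every Sobolev space, so by interpolation they are negligible into those spaces too. Up to negligible multiples of $\mn U$, we may therefore insert $\op(\chi)$ in front of $V$ and of $QV$.

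Now $R_0\op(\chi)$ and $(Q_0-\lambda Q)\op(\chi)$ are $O(h^\infty)$ from $L^2$ to every Sobolev space, and $\mn{\op(\chi)V}_{(-1)}\le Ch\mn V$. Thus \eqref{dencker}, applied to each component, gives
\[
\mn V\le C\lambda^{3/2}\mn{QV}+Ch\mn V+O(e^{-M\mu})\mn U,
\]
and the middle term can be absorbed. The lemma follows, since the traces are bounded by $C\mn V_{(1)}\le C\lambda\mn V+O(e^{-M\mu})\mn U$.
\end{proof}

Observe that the errors of polynomial size were estimated by $V$, and not by $U$. This is what allows $F$ to be exponentially large or small.

\begin{proof}[Proof of Proposition~\ref{micro}]
We take $\Omega$ so small that its $\xi$ projection lies in $\Sigma$. If $z_0=(0,\xi_0)$ is not characteristic, let $\chi\in G_0^\sigma(\Omega)$ be equal to $1$ near $z_0$, and let $\psi(\xi)$ be a cut-off with small support, equal to $1$ near $\xi_0$. For small $T$, Lemma~\ref{comp} shows that $\psi(hD)(1-\op(\chi))u$ is a negligible multiple of $\mn u$, so \eqref{mic} follows from \eqref{ell}.

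Assume from now on that $z_0$ is characteristic. Choose $0<r\le r'$ so small that the box
\[
|t|\le r,\qquad|w-w_0|\le5r,\qquad|\tau-\tau_0|\le3r'
\]
lies in $\Omega$, and that $|a-\tau_0|<r'$ in it. Then $\ell_0$ is invertible in the part of the box where $|\tau-\tau_0|\ge r'$. We shall prove \eqref{mic} with $c_0=r^2/8$ and $\omega=\{|\xi-\xi_0|<r/4\}$.

\smallskip
\emph{The intertwining symbol.} For a $kN\times kN$ matrix $E(t,w)$ we have
\begin{equation}\label{inter}
q_0\,\sharp\,E-E\,\sharp\,(q_0+\Lambda R)=hD_tE-(a\,\sharp\,E-E\,\sharp\,a)-h\nu\,E\,\sharp\,R .
\end{equation}
Since $a$ and $E$ are independent of $\tau$, the last two terms contain no $t$ derivatives of $E$. Since $a$ is scalar, the terms of degree zero in $a\,\sharp\,E-E\,\sharp\,a$ cancel. Thus \eqref{inter} is equal to $-ih\mathcal TE$ with $\mathcal T$ of the form \eqref{trans}, and \eqref{adm} follows from Cauchy's inequalities.

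As initial value we take the identity matrix times
\[
E_0(w)=\Bigl(\frac{A\mu}\pi\Bigr)^{n-1}\int_{|y-w_0|<2r}e^{-A\mu(w-y)^2}\,dy,
\]
where $y\in\br^{2n-2}$. This function is entire, and $|E_0(w)|\le e^{A\mu|\im w|^2}$. Moreover, the quantity
\begin{equation}\label{gauss}
2^{n-1}\exp\bigl(A\mu(|\im w|^2-c_0)\bigr)
\end{equation}
is a bound for $|E_0|$ when $|\re w-w_0|\ge5r/2$, and for $|E_0-1|$ when $|\re w-w_0|\le3r/2$.

Let $0<\rho\le\delta/2$ be small compared with $r$ and $1/n$, and put
\[
T=\rho/(28eA_0),\qquad\Theta=e^{\rho(A\mu+\nu)}.
\]
For real $|t_0|\le3T$, Lemma~\ref{ck} gives a solution $E$ with $E(t_0,\cdot)=E_0\id$, holomorphic for $|t|<4T$. All estimates below are uniform in $t_0$.

Choose a product of cut-offs $\chi=\chi_1(t)\chi_2(w)\chi_3(\tau)$ which is supported where $|t|<3T$, $|w-w_0|<5r$, $|\tau-\tau_0|<3r'$, and is equal to $1$ in
\[
\Omega_1=\{|t|<2T,\ |w-w_0|<4r,\ |\tau-\tau_0|<2r'\}.
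\]
Put $F=\chi E$ and
\[
\Gamma=q_0\,\sharp\,F-F\,\sharp\,(q_0+\Lambda R).
\]
By Lemma~\ref{ck} and Cauchy's inequalities we have $F\in\cg$. Together with \eqref{gauss} and the last part of Lemma~\ref{comp}, they also give
\begin{equation}\label{size}
|\partial^\beta F|+|\partial^\beta\Gamma|\le
\begin{cases}
C_\beta\Theta&\text{everywhere},\\
C_\beta\Theta e^{-c_0A\mu}&\text{when }|w-w_0|\ge3r .
\end{cases}
\end{equation}
In $\Omega_1$ we have $\Gamma=-ih\mathcal TE$, which is negligible.

\smallskip
\emph{The error terms.} Let $u\in L^2$ have support in $B_T$, and put
\[
\Xi=\Theta\bigl(\lambda^{|m|}\mn{1_\Sigma(hD)Lu}+e^{-c_0A\mu}\mn u\bigr).
\]
Negligible multiples of $\mn u$ are $O(\Xi)$. We have $u=\zeta u$ with a cut-off $\zeta\in G_0^\sigma(B_{3T/2})$. Let $V=\op(F)Zu$. By Lemma~\ref{comp} and \eqref{sys},
\[
QV=\op(F)\,{}^t(0,\dots,0,Wu)+\op(\Gamma)Zu+O(\Xi).
\]
The first term on the right is $O(\Xi)$ by \eqref{W}, \eqref{size} and Lemma~\ref{fourier}~(3).

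To estimate the second, take cut-offs $\psi_1(t)$, $\psi_2(w)$ and $\psi_3(\tau)$ whose product is supported in $\Omega_1$. We require them to be equal to $1$ for $|t|\le3T/2$, $|w-w_0|\le3r$ and $|\tau-\tau_0|\le r'$, respectively. Write
\[
\Gamma=(1-\psi_1)\Gamma+\psi_1(1-\psi_2)\Gamma+\psi_1\psi_2(1-\psi_3)\Gamma+\psi_1\psi_2\psi_3\Gamma .
\]
The first symbol has support disjoint from that of $\zeta$, so its contribution is negligible. The second contributes $O(\Theta e^{-c_0A\mu})\mn u$ by \eqref{size}. The third is supported in a compact subset of $\Omega$ where $\ell_0$ is invertible. By Lemma~\ref{comp} we may insert in front of $u$ a cut-off to a neighborhood of this set, and then \eqref{ell} and \eqref{size} give the bound $C\Xi$. The fourth symbol is negligible. Thus $\mn{QV}\le C\Xi$, and Lemma~\ref{trace} gives
\begin{equation}\label{slice}
\mn{V(t_0,\cdot)}_{L^2(\br^{n-1})}\le C\lambda^3\,\Xi .
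\end{equation}

\smallskip
\emph{The recovery of $u$.} The value of $\op(F)Zu$ at $x$ depends only on $F(x,\cdot)$. Since $E(t_0,\cdot)=E_0\id$, the first block of $V(t_0,\cdot)$ is therefore the restriction to $t=t_0$ of $\Lambda^{k-1}\op(\chi E_0)u$. This function does not depend on $t_0$, and it vanishes for $|t|\ge3T$. Integrating the square of \eqref{slice} with respect to $t_0$, we find
\[
\mn{\op(\chi E_0)u}\le C\lambda^4\,\Xi .
\]
Let $\psi(\xi)$ be a cut-off equal to $1$ in $\omega$ and supported where $|\xi-\xi_0|<r/2$. Near $\supp\zeta\times\supp\psi$ we have $\chi=1$ and $|w-w_0|<r$. There, every derivative of $\chi E_0-1$ is $O(\Theta e^{-c_0A\mu})$ by \eqref{gauss}. Lemma~\ref{comp} then gives
\[
\mn{\psi(hD)\op(\chi E_0-1)\zeta u}\le C\Xi .
\]
Hence $\mn{1_\omega(hD)u}\le C\lambda^4\,\Xi$. This implies \eqref{mic} for large $\lambda$, because $\rho\le\delta/2$. The proof of Proposition~\ref{micro}, and of Theorem~\ref{main}~(1), is complete.
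\end{proof}

\section{The Necessary Conditions}\label{nec}

In this section $P$ is scalar. We begin with the usual Baire argument.

\begin{lem}\label{baire}
Let $1<\sigma<s$. If $P$ is weakly $G^s$ solvable at $0$, then there exist $T>0$ and a cut-off $\varphi$, equal to $1$ in $B_T$, such that
\begin{equation}\label{necest}
\mn v_{-1}\le C\mn{Lv}_1,\qquad v\in G_0^\sigma(B_T).
\end{equation}
\end{lem}

\begin{proof}
Let the cut-offs $\varphi_j\in G_0^\sigma(X)$ be equal to $1$ on an exhausting sequence of compact sets. For large $j$, consider the set of $f\in H_1$ such that $|(f,v)|\le j\mn{\varphi_jP^*v}_1$ for all $v\in G_0^\sigma(B_{1/j})$. These sets are closed, convex and symmetric. They cover $H_1$, since compactly supported ultradistributions of class $G^s$ belong to $H_{-1}$. One of them therefore contains a ball about the origin.
\end{proof}

Suppose that a family $v\in G_0^\sigma(B_T)$ satisfies
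\begin{equation}\label{quasi}
|\partial^\alpha v|\le e^{C\mu}C^{|\alpha|}(\lambda+|\alpha|^\sigma)^{|\alpha|}\quad\forall\,\alpha,\qquad\mn v\ge e^{-C\mu},
\end{equation}
and that $\mn{Lv}$ is negligible. Then \eqref{necest} fails. In fact, the first bound gives $|\hat v(\xi)|\le\exp(C\mu-c|\xi|^{1/\sigma})$ for $|\xi|\ge C'\lambda$, so $\mn v_\kappa\le e^{C_\kappa\mu}$ for every $\kappa$. Consequently $\mn v_{-1}\ge\mn v^2/\mn v_1\ge e^{-C'\mu}$, while $\mn{Lv}_1^2\le\mn{Lv}\,\mn{Lv}_2$ is negligible.

We shall construct such a family when $(\Psi)$ fails. The phase function is that of H\"ormander and of Nirenberg and Treves \cite{nt}. We include the construction, since an exact solution of the eikonal equation is needed.

\begin{lem}\label{phase}
Assume that \eqref{psi} fails in a neighborhood where $q_0=\tau-a(t,w)$ is defined. Then this neighborhood contains a characteristic point, which we write as $(0,\xi_0)$ after a translation, with the following property. There is a holomorphic $\Phi$ near $0$ such that $q_0(x,\Phi')=0$, $\Phi(0)=0$, $\Phi'(0)=\xi_0$, and $\im\Phi(x)>0$ for small real $x\ne0$.
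\end{lem}

\begin{proof}
Write $a=a_1+ia_2$, with $a_j$ real on the real domain. By assumption $a_2$ changes sign from $-$ to $+$ on some bicharacteristic of $\tau-a_1$. By analyticity this happens at a zero of finite odd order $l$, and we choose a point for which $l$ is minimal.

On each nearby bicharacteristic, $a_2$ has $l$ complex zeros near this point, and also a change of sign from $-$ to $+$. By minimality the zeros must coincide. The Weierstrass preparation theorem then shows that $a_2$ is a unit times the $l$th power of an analytic function. Hence $a_2$ vanishes to order $l$ in all the variables at the chosen point.

Let $(x'(t),\xi'(t))$ be the bicharacteristic through the point, and put $y=x'-x'(t)$. Solve the equations
\[
\partial_t\Phi=a(t,x',\partial_{x'}\Phi),\qquad\partial_t\Phi^0=a_1(t,x',\partial_{x'}\Phi^0),
\]
both with the value $\w{x',\xi_0'}+\w{Hx',x'}/2$ at $t=0$. Here $H$ is symmetric and $\im H>0$. Since $\Phi^0$ and $\partial_{x'}\Phi^0$ are real when $y=0$, we have
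\[
\im\Phi^0=\w{\im H\,y,y}/2+O(|t||y|^2+|y|^3).
\]
In the coordinates $(t,y)$, the difference $\psi=\Phi-\Phi^0$ satisfies
\[
\partial_t\psi-\w{B,\partial_y\psi}=if,\qquad\psi(0,y)=0 .
\]
Here $f=a_2(t,x',\partial_{x'}\Phi^0)$, and $B$ is holomorphic with $B(0)=i\beta$, where $\beta=\partial_{\xi'}a_2(0,w_0)$. The function $f$ vanishes to order $l$ at $0$, and $f(t,0)=ct^l+O(t^{l+1})$ with $c>0$.

If $l\ge3$, then $\beta=0$. The Taylor series of $\psi$ therefore begins with the $t$ integral of the leading homogeneous part of $if$, so
\[
\im\psi\ge ct^{l+1}/(l+1)-C|y|(|t|+|y|)^l-C(|t|+|y|)^{l+2}.
\]
It follows that $\im\Phi\ge c'(t^{l+1}+|y|^2)$ near $0$.

If $l=1$, let $\alpha=\partial_{x'}a_2(0,w_0)$. Then $f=ct+\w{\alpha+H\beta,y}$ to first order, and the quadratic part of $\im\Phi$ is
\[
\w{\im H\,y,y}/2+t\w{\alpha+\re H\,\beta,y}+(c-\w{\im H\,\beta,\beta})t^2/2 .
\]
If $\beta=0$, this is positive definite for large $\im H$. If $\beta\ne0$, it is positive definite when $\re H\,\beta=-\alpha$ and $\im H$ is small.
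\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} (2)]
Weak solvability for one $s$ implies it for all smaller $s>1$, so we may assume $s\le k/(k-1)$. Suppose that \eqref{necest} holds but that $(\Psi)$ fails. Lemma~\ref{phase} gives a point over $B_T$, which we translate to $z_0=(0,\xi_0)$, and a phase $\Phi$. We replace $k$ by the exact multiplicity at $z_0$. This preserves the inequality $\nu\le\mu$, and it makes the symbol $g$ of Lemma~\ref{prep} invertible. Fix a product cut-off $\chi=\chi'(x)\chi''(\xi)\in G_0^\sigma(\Omega)$ equal to $1$ near $z_0$.

For $f=q_0$ and $f=R$, write $f=\sum f_\alpha(x)(\xi-\xi_0)^\alpha$, where $|f_\alpha|\le C_1^{|\alpha|+1}$ in a fixed complex neighborhood of $0$. Put
\[
\mathbf D=e^{-i\lambda\Phi}(hD-\xi_0)e^{i\lambda\Phi}=hD+\Phi'-\xi_0 .
\]
Let $\epsilon_0$ be small, with $4C_1\epsilon_0\le1$, and work in a complex neighborhood of $0$ where $|\Phi'-\xi_0|\le\epsilon_0$. Expand each $\mathbf D^\alpha$ into $2^{|\alpha|}$ products of derivatives and multiplications. Let $h^jf_{(j)}$ be the sum of those terms in $\sum f_\alpha\mathbf D^\alpha$ that contain exactly $j$ derivatives. By Cauchy's inequalities, each such product is bounded by $\epsilon_0^{|\alpha|-j}(hj/\delta)^j$ times the supremum over a polydisc of radius $\delta$, and these bounds can be summed over $\alpha$.

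We have $(q_0)_{(0)}=q_0(x,\Phi')=0$, and the only $t$ derivative is the term $D_t$ in $(q_0)_{(1)}$. Therefore
\[
\sum_{j<J}h^j\bigl((q_0)_{(j)}+\Lambda R_{(j)}\bigr)=-ih\mathcal T,
\]
where $\mathcal T$ has the form \eqref{trans} in the variables $(t,x')$ and satisfies \eqref{adm}. Lemma~\ref{ck} gives a holomorphic vector $b=O(e^{C\mu})$ in a fixed neighborhood of $0$, such that $b(0)={}^t(1,0,\dots,0)$ and $\mathcal Tb$ is negligible. Put $U=\zeta e^{i\lambda\Phi}b$, where $\zeta$ is a cut-off with small support, equal to $1$ near $0$.

We claim that
\begin{equation}\label{U}
(1-\op(\chi))U\quad\text{and}\quad(Q+\Lambda[R])U\quad\text{are negligible in }L^2 .
\end{equation}
For $j\le J$, consider the norms $\max_{|\beta|\le j}\sup|\partial^\beta u|/(CJ^\sigma)^{|\beta|}$ on $\supp\zeta$. In these norms $\zeta b$ is $O(e^{C\mu})$. The operator $hD$ lowers $j$ by one and has norm $O(hJ^\sigma)=o(1)$. Multiplication by $\Phi'-\xi_0$ has norm at most $\epsilon_0+o(1)$, by Leibniz' rule. Hence
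\begin{equation}\label{conc}
|\mathbf D^\alpha(\zeta b)|\le e^{C\mu}(2\epsilon_0)^{|\alpha|},\qquad|\alpha|\le J .
\end{equation}

The symbols $\chi'(1-\chi'')$ and $\chi_0f-\chi_0'\sum_{|\alpha|<J}f_\alpha(\xi-\xi_0)^\alpha$ have compact support in $x$. Each of their $x$ derivatives is $O((C_2|\xi-\xi_0|)^J)$ for all real $\xi$, where $C_2$ is independent of $\epsilon_0$. By Schur's lemma and \eqref{conc}, the corresponding operators map $U$ to negligible functions if $\epsilon_0$ is small enough. This proves the first part of \eqref{U}. It also shows that $(Q+\Lambda[R])U$ is equal, up to a negligible error, to
\[
e^{i\lambda\Phi}\sum_{|\alpha|<J}\bigl((q_0)_\alpha+\Lambda R_\alpha\bigr)\mathbf D^\alpha(\zeta b).
\]
Outside the neighborhood of $0$ where $\zeta=1$, this is negligible because $\im\Phi\ge c>0$. Inside it, the sum differs from $-ih\mathcal Tb$ by terms with $|\alpha|\ge J$ and fewer than $J$ derivatives. These add up to at most $e^{C\mu}\sum_{|\alpha|\ge J}(2C_1\epsilon_0)^{|\alpha|}$, which proves \eqref{U}.

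Let $v=U_0$ be the first component of $U$. It satisfies \eqref{quasi}. The derivatives of $e^{i\lambda\Phi}$ are estimated by Cauchy's inequalities with radius $\min(c,|\alpha|/\lambda)$, and $|v|\ge1/2$ in a ball of radius $e^{-C\mu}$.

By \eqref{U}, the first $k-1$ rows of the system give $U_j=\Lambda^{-j}Q^jv$ up to negligible errors. The last row then shows that $Wv$ is negligible. By interpolation, $v-\op(\chi)v$ is negligible in every Sobolev space. Lemma~\ref{fourier}~(3) and \eqref{W} now give $h^mLv=[g^{-1}]Wv$ up to a negligible error. Thus $Lv$ is negligible, which contradicts \eqref{necest}.
\end{proof}

Finally, we show that the range of $s$ cannot be extended. The dependence on the lower order terms is of the kind found in \cite{go,co}.

\begin{prop}\label{sharp}
Let $k\ge2$, and let $P$ be the differential operator in $\br^2$ with adjoint
\[
P^*=\bigl((1+it)^{-1}D_t\bigr)^k-D_y^{k-1}.
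\]
Then $P$ has characteristics of constant multiplicity $k$ and satisfies $(\Psi)$, but it is not weakly $G^s$ solvable at $0$ for any $s>k/(k-1)$.
\end{prop}

\begin{proof}
The reduced symbol is $\tau$, which is real. Put $\vartheta=1-1/k$, so that $\vartheta>1/s$, and choose $1<\sigma<1/\vartheta$. Take $g\in G_0^\sigma((1,2))$ with integral $1$. The function
\[
v_0(t,y)=\int\exp\bigl(i\lambda\xi y+i(\lambda\xi)^\vartheta(t+it^2/2)\bigr)g(\xi)\,d\xi
\]
satisfies $P^*v_0=0$ and $v_0(0)=1$.

Consider $v_0$ and its derivatives of order at most $k$ on a bounded set. Where $|t|\ge c$, they are $O(e^{-c'\lambda^\vartheta})$. Where $|y|\ge c$, they are $O(\exp(C\lambda^\vartheta-c'\lambda^{1/\sigma}))$, since they are Fourier transforms of functions with $G_0^\sigma$ norm $O(e^{C\lambda^\vartheta})$. Both bounds are negligible with respect to $\mu=\lambda^{1/s}$.

Hence, if $\zeta\in G_0^\sigma(B_T)$ is equal to $1$ near $0$, then $v=\zeta v_0$ satisfies \eqref{quasi} and $P^*v$ is negligible. The estimate of Lemma~\ref{baire} thus fails for every $T$.
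\end{proof}

\begin{thebibliography}{99}

\bibitem{bt} M. S. Baouendi and F. Treves, \emph{A property of the functions and distributions annihilated by a locally integrable system of complex vector fields}, Ann. of Math. \textbf{113} (1981), 387--421.

\bibitem{bf} R. Beals and C. Fefferman, \emph{On local solvability of linear partial differential equations}, Ann. of Math. \textbf{97} (1973), 482--498.

\bibitem{bk} L. Boutet de Monvel and P. Kr\'ee, \emph{Pseudo-differential operators and Gevrey classes}, Ann. Inst. Fourier \textbf{17} (1967), 295--323.

\bibitem{br} M. D. Bronshtein, \emph{The Cauchy problem for hyperbolic operators with characteristics of variable multiplicity}, Trudy Moskov. Mat. Obshch. \textbf{41} (1980).

\bibitem{ct} F. Cardoso and F. Treves, \emph{A necessary condition of local solvability for pseudo-differential equations with double characteristics}, Ann. Inst. Fourier \textbf{24} (1974), 225--292.

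\bibitem{crz} L. Cattabriga, L. Rodino and L. Zanghirati, \emph{Analytic-Gevrey hypoellipticity for a class of pseudo-differential operators with multiple characteristics}, Comm. Partial Differential Equations \textbf{15} (1990).

\bibitem{co} A. Corli, \emph{On local solvability in Gevrey classes of linear partial differential operators with multiple characteristics}, Comm. Partial Differential Equations \textbf{14} (1989); \emph{On local solvability of linear partial differential operators with multiple characteristics}, J. Differential Equations \textbf{81} (1989).

\bibitem{de} N. Dencker, \emph{The resolution of the Nirenberg--Treves conjecture}, Ann. of Math. \textbf{163} (2006), 405--444.

\bibitem{de2} N. Dencker, \emph{On the solvability of systems of pseudodifferential operators}, Geometric aspects of analysis and mechanics, Progr. Math. 292, Birkh\"auser, 2011; arXiv:0801.4043.

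\bibitem{go} R. Goldman, \emph{A necessary condition for the local solvability of a pseudodifferential equation having multiple characteristics}, J. Differential Equations \textbf{19} (1975).

\bibitem{gr} T. Gramchev, \emph{Powers of Mizohata type operators in Gevrey classes}, Boll. Un. Mat. Ital. B (7) \textbf{5} (1991).

\bibitem{ho} L. H\"ormander, \emph{The analysis of linear partial differential operators}, vol. IV, Springer, 1985.

\bibitem{le} N. Lerner, \emph{Cutting the loss of derivatives for solvability under condition $(\Psi)$}, Bull. Soc. Math. France \textbf{134} (2006), 559--631.

\bibitem{ma} P. Marcolongo, \emph{On the solvability in Gevrey classes of a linear operator in two variables}, Rend. Sem. Mat. Univ. Pol. Torino \textbf{60} (2002).

\bibitem{mr} M. Mascarello and L. Rodino, \emph{Partial differential equations with multiple characteristics}, Akademie Verlag, 1997.

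\bibitem{nt} L. Nirenberg and F. Treves, \emph{On local solvability of linear partial differential equations, I, II}, Comm. Pure Appl. Math. \textbf{23} (1970), 1--38, 459--509.

\bibitem{ro} L. Rodino, \emph{Linear partial differential operators in Gevrey spaces}, World Scientific, 1993.

\bibitem{rz} L. Rodino and L. Zanghirati, \emph{Pseudo differential operators with multiple characteristics and Gevrey singularities}, Comm. Partial Differential Equations \textbf{11} (1986).

\bibitem{skk} M. Sato, T. Kawai and M. Kashiwara, \emph{Microfunctions and pseudo-differential equations}, Lecture Notes in Math. 287, Springer, 1973, 265--529.

\bibitem{sj} J. Sj\"ostrand, \emph{Singularit\'es analytiques microlocales}, Ast\'erisque \textbf{95} (1982).

\bibitem{sp} S. Spagnolo, \emph{Local and semi-global solvability for systems of non-principal type}, Comm. Partial Differential Equations \textbf{25} (2000).

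\bibitem{tr} J.-M. Tr\'epreau, \emph{Sur la r\'esolubilit\'e analytique microlocale des op\'erateurs pseudodiff\'erentiels de type principal}, Thesis, Universit\'e de Reims, 1984.

\bibitem{tv} F. Treves, \emph{Introduction to pseudodifferential and Fourier integral operators}, vol. 1, Plenum Press, 1980.

\bibitem{zw} M. Zworski, \emph{Semiclassical analysis}, Amer. Math. Soc., 2012.

\end{thebibliography}

\end{document}
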